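\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Dm}{\mathbb D}
\newcommand{\Tn}{\mathbb T^n}
\newcommand{\A}{\mathcal A}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[The exact range of inverse regularity]{The exact range of inverse regularity for semi-linear boundary problems of product type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For semi-linear elliptic boundary problems of product type, we determine the pairs of Besov spaces, and of Lizorkin--Triebel spaces, for which a solution given in the first space always inherits the regularity that its data have in the second. The conditions are necessary and sufficient, for all sum-exponents and for subcritical, critical and supercritical a priori spaces. This gives the optimal form of the regularity theorem in Johnsen's parametrix theory. Parametrices are constructed for all solutions in the closure of the smooth functions in the critical H\"older--Zygmund space.
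\end{abstract}
\maketitle

\section{Introduction}

This article determines when the solutions of a semi-linear elliptic boundary problem are as regular as the data allow. The problems are those of J.~Johnsen \cite{J},
\begin{equation}\label{pb}
 \A u+Q(u)=f .
\end{equation}
Here $\A$ is an injectively elliptic Green operator on a smooth bounded open set $\Omega\subset\mathbb R^n$, $n\ge2$, and $Q(u)=B(u,u)$ is of product type. The boundary conditions are part of the system.

For a parameter $Z=(s,p,q)$, let $\U(Z)$ and $\V(Z)$ be the Besov or Lizorkin--Triebel spaces of solutions and of data, so that $\A\colon\U(Z)\to\V(Z)$. Given $X=(s_0,p_0,q_0)$ and $Y=(t,r,o)$, the \emph{inverse regularity} property is the implication
\begin{equation}\tag{IR}
 u\in\U(X)\ \text{ and }\ \A u+Q(u)\in\V(Y)\quad\Longrightarrow\quad u\in\U(Y).
\end{equation}
The main result of \cite{J} for these systems, Theorem~7.6 there, proves (IR) under two restrictions. The a priori parameter $X$ must be strictly subcritical, and $Y$ must lie in the parameter domain $\Dm(L_u)$ of the exact paralinearisation. Neither restriction is necessary, but neither can simply be dropped. Theorem~\ref{main} below replaces them by necessary and sufficient conditions.

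Section~2 contains preliminaries, and Section~3 the estimates of product type operators. The parametrices are constructed in Section~4. Sufficiency is proved in Section~5 and necessity in Section~6. Section~7 has some final remarks.

\subsection{Model problems}
Consider first a solution $u\in H^1$ of the Dirichlet problem for $-\Delta u+u\,\partial_1u=f$. The theorem in \cite{J} applies for $n\le3$. Theorem~\ref{main} adds the critical dimension $n=4$. In every dimension, Theorem~\ref{crit} shows for smooth data that $u\in C^\infty(\overline\Omega)$ if and only if $u$ is a limit of smooth functions in $B^{-1}_{\infty,\infty}(\overline\Omega)$.

Secondly, take $n=2$ and consider Dirichlet problems for systems
\begin{equation}\label{grad}
 -\Delta u+\mathfrak q(\nabla u)=f,
\end{equation}
where $\mathfrak q$ is a vector of quadratic forms. Let $u\in H^{7/6}$, and let the data correspond to the H\"older--Zygmund space $B^t_{\infty,\infty}$, $t>0$. Then \cite{J} gives (IR) for $t>5/6$. The exact answer is that (IR) holds for all such systems if and only if
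\begin{equation}\label{gap}
 t\le\tfrac12\quad\text{or}\quad t\ge\tfrac23 .
\end{equation}
In particular the admissible targets need not form a convex set.

\subsection{Orders, parameter domains and results}
We use the set-up of \cite[Sect.~7]{J}. The unknowns and the equations carry integer weights $\mu_j$ and $\mu_i'$. The entry $(i,j)$ of $\A$ has order $d+\mu_i'+\mu_j$ and, where relevant, class $\kappa+\mu_j$. With $E=B$ or $E=F$, the spaces $\U(Z)$ and $\V(Z)$ have the components $E^{s+\mu_j}_{p,q}$ and $E^{s-d-\mu_i'}_{p,q}$ over $\Omega$, and the corresponding trace spaces over $\Gamma=\partial\Omega$. The components may be sections of vector bundles.

The operator $B$ has product type $(d_0,d_1,d_2)$, $d_0\le d_1$. That is, it acts between the components over $\Omega$, and $B(v,w)_i$ is locally a finite sum of terms $P_2(P_0v_j\cdot P_1w_k)$ with differential operators of orders $d_0+\mu_j$, $d_1+\mu_k$ and $d_2+\mu_i'$. The problem is semi-linear: $d>d_1+d_2$. Put
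\begin{equation}
 m=\tfrac{d_0+d_1}2,\qquad d'=d-d_2,\qquad s_c=2m-d',\qquad \delta_i=d_i-s_c\quad(i=0,1).
\end{equation}
Then $\delta_i=d'-d_{1-i}\ge1$. The standard parameter domains of $\A$ and $Q$ are
\begin{equation}
 \Dm_\kappa=\{s>\kappa-1+\tfrac1p+(n-1)(\tfrac1p-1)_+\},\qquad
 \Dm(Q)=\{s>m+(\tfrac np-\tfrac n2)_+\}.
\end{equation}
Throughout, $X\in\Dm_\kappa\cap\Dm(Q)$ and $Y\in\Dm_\kappa$. This gives a meaning to (IR).

We identify $Z=(s,p,q)$ with the point of $\mathbb R^3$ that has the coordinates
\begin{equation}
 a(Z)=s-m,\qquad b(Z)=s-m-\tfrac np+\tfrac n2,\qquad c(Z)=\tfrac1q .
\end{equation}
Linear combinations are formed in these coordinates. Note that $\Dm(Q)=\{a>0,\ b>0\}$ and that $\Dm_\kappa$ is convex. For a vector $W$, write $W\succeq0$ if $a(W)\ge0$ and $b(W)\ge0$. In the Besov scale we also require $c(W)\ge0$ when $a(W)b(W)=0$. The relation $W\succeq W'$ means $W-W'\succeq0$.

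The \emph{critical point} is $C=(s_c,\infty,\infty)$. The parameter $X$ is subcritical, critical or supercritical according as
\[
 \sigma=s_c-s_0+\tfrac n{p_0}
\]
is negative, zero or positive. Three vectors enter the result. In the coordinates $(a,b,c)$ they are
\begin{equation}
 H=Y-X,\qquad M=X-C=(s_0-s_c,-\sigma,\tfrac1{q_0}),\qquad N=(\delta_0,-\sigma,\tfrac1{q_0}).
\end{equation}
Since $s_0>m\ge d_0$, one has $a(M)>a(N)>0$, so $M\succeq N$. Finally, let
\begin{equation}
 Z_\theta=X+\theta H,\qquad \theta_*=\sup\{\theta\in[0,1]\mid Z_\theta\in\Dm(Q)\},
\end{equation}
and let $Z_*=Z_{\theta_*}$ have the parameters $(s_*,p_*,q_*)$.

\begin{thm}\label{main}
Fix $\Omega$, $d$, $\kappa$ and $(d_0,d_1,d_2)$. In the Besov scale, \textup{(IR)} holds for every problem \eqref{pb} of this order, class and type if and only if both of the following conditions hold:
\begin{itemize}
\item[(A)] $\sigma<0$; or $\sigma=0$ and $q_0<\infty$; or $\tau N\succeq H$ for some $\tau\ge0$.
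\item[(B)] $\theta_*\ge\frac12$; or $\tau M\succeq H$ for some $\tau$ with $0\le\tau\le(1-2\theta_*)^{-1}$.
\end{itemize}
In the Lizorkin--Triebel scale, omit ``$q_0<\infty$'' from \textup{(A)}. Then \textup{(IR)} holds for every such problem if and only if \textup{(A)} and \textup{(B)} hold and neither of the following cases occurs:
\begin{itemize}
\item[(E1)] $\sigma>0$, $(t,r)=(s_0,p_0)$ and $o<q_0$;
\item[(E2)] $\theta_*<\frac12$, $t=2s_*-s_c$ and $o\le p_*/2$.
\end{itemize}
\end{thm}

The range in \cite[Thm.~7.6]{J} is the case $\sigma<0$, $\theta_*>\frac12$. Condition (A) comes from products of a low and a high frequency. Condition (B) comes from the \emph{resonant} part $B_2$ of $B$, in which two high frequencies can produce a low one.

An individual solution can do better than its a priori space suggests. Let $\U_c$ be the closure of the smooth sections in the Besov space $\U(C)$.

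\begin{thm}\label{crit}
Let $X,Y\in\Dm_\kappa\cap\Dm(Q)$, each referring to either scale. If $u\in\U(X)\cap\U_c$ solves \eqref{pb} with $f\in\V(Y)$, then $u\in\U(Y)$. In particular, a solution $u\in\U(X)$ with smooth data is smooth up to the boundary if and only if $u\in\U_c$.
\end{thm}

\subsection{On the parametrices}
The parametrices in \cite{J} are finite Neumann series, built from Bony's paraproducts \cite{Bon}; see also the survey \cite{J03}. They rely on a gain of smoothness in each term, and this gain disappears for $\sigma\ge0$. For $u\in\U_c$ we obtain instead
\begin{equation}\label{par}
 u=P_u\tA\bigl(f-B_2(u,u)\bigr)+\cR_uu .
\end{equation}
Here $\tA$ is a left parametrix of $\A$, the single operator $P_u$ is bounded on all spaces in $\Dm_\kappa$, and $\cR_u$ is smoothing. The resonant term is treated by a second linearisation and by borderline estimates.

Splitting a critical coefficient into a regular part and a small part goes back at least to Brezis and Kato \cite{BK}. Labutin \cite{Lab} proved interior regularity for critical elliptic equations by Littlewood--Paley methods. For the time-dependent Navier--Stokes equations, regularity under smallness in $B^{-1}_{\infty,\infty}$ was proved by Cheskidov and Shvydkoy \cite{CS}; see also \cite{HL}. Theorem~\ref{crit} is a criterion of that kind for general boundary problems with rough data. Problems of composition type were treated in \cite{JR}. The transfer from high to low frequencies used in Section~6.3 is familiar from ill-posedness results such as \cite{BP}.

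\section{Preliminaries}

\subsection{Notation and spaces}
Products will be estimated on the torus $\Tn$, where $|x|$ is the distance to $0$. Let $\Psi$ be smooth and non-increasing, equal to $1$ up to $11/10$ and to $0$ from $13/10$ on. Put $\Psi_j=\Psi(2^{-j}|D|)$ for $j\ge0$, $\Psi_j=0$ for $j<0$, and $\Phi_j=\Psi_j-\Psi_{j-1}$. The quasi-norms of $g$ in $B^s_{p,q}$ and $F^s_{p,q}$ are those of $(2^{js}\Phi_jg)$ in $\ell_q(L_p)$ and $L_p(\ell_q)$. Here $0<p,q\le\infty$. In the $F$-case $p<\infty$, except that the point $C$ always refers to $B_{\infty,\infty}$. Spaces over $\Omega$ are defined by restriction.

The following facts are standard; see \cite{ST} and \cite[Sect.~2]{J}. A trigonometric polynomial $g$ of degree $O(2^k)$ satisfies the Nikol'ski\u\i--Plancherel--P\'olya inequalities
\begin{equation}\label{NPP}
 \|g\|_r\lesssim2^{k(\frac np-\frac nr)_+}\|g\|_p,\qquad
 \sum_I\sup_I|g|^p\lesssim2^{kn}\|g\|_p^p,
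\end{equation}
where $I$ runs through a partition into cubes of side $2\pi2^{-k}$. For $j\le k+2$ it also satisfies
\begin{equation}\label{block}
 \|\Phi_jg\|_r\lesssim2^{j(\frac np-\frac nr)_+}\,2^{(k-j)(\frac np-n)_+}\|g\|_p .
\end{equation}
(For $p<1$, apply the first inequality in \eqref{NPP} to the integrand of the convolution.)

The \emph{corona criterion} bounds $\sum g_k$ in $E^s_{p,q}$ by the corresponding quasi-norm of $(2^{ks}g_k)$, if $g_k$ has spectrum where $|\xi|\approx2^k$. The \emph{ball criterion} does the same for spectra in $|\xi|\lesssim2^k$ if $s>(\frac np-n)_+$, provided $q=\infty$ in the $F$-case.

The embedding theorems and H\"older's inequality give
\begin{gather}
 E(Z)\subset E(Z')\quad\text{if }Z\succeq Z',\label{emb}\\
 E(Z)\cap E(Z')\subset E((1-\lambda)Z+\lambda Z')\quad\text{for }0<\lambda<1.\label{int}
\end{gather}
In the $F$-case \eqref{emb} also needs $s>s'$ or $q\le q'$. On the other hand, if $s\ne s'$, the $F$-case of \eqref{int} holds with \emph{every} sum-exponent on the right. This is Oru's lemma \cite{BM}, and it allows $Z'=C$. \emph{In the $F$-case, points other than $X$ and $Y$ are given the sum-exponent $\infty$, unless we say otherwise.}

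Finally, $\U(X)\subset\U_c$ in the first two alternatives of (A). Indeed, $E^{s_0}_{p_0,q_0}\subset B^{s_c}_{\infty,q}$ then holds for some $q<\infty$. For critical $F$-spaces this is Jawerth's embedding, with $q=p_0$.

\subsection{Lattice properties}
All spaces used below satisfy $s-\frac np\ge-L$ for a fixed large $L$. The next lemma refers to this family of spaces.

\begin{lem}\label{lattice}
The inclusions \eqref{emb} and \eqref{int} hold for $\U$ and $\V$. Moreover:
\begin{itemize}
\item[(i)] If $g=g_1+\dots+g_l$, then $g=g_1'+\dots+g_l'$, where $g_i'$ lies in every space that contains $g$ or $g_i$.
\item[(ii)] Given $u$ and $v_0$, there are an element $v$ and a linear operator $\chi$, bounded on every $\U(Z)$, such that $u-v=\chi(u-v_0)$ and $v$ lies in every space that contains $u$ or $v_0$. This includes the space $\U_c$.
\end{itemize}
\end{lem}

\begin{proof}
There are linear maps $\Sigma$, $\Sigma'$ with $\Sigma'\Sigma=I$ that make every $\U(Z)$ a retract of a finite power of the sequence space $b^s_{p,q}$ or $f^s_{p,q}$. To construct them, embed the bundles as summands of trivial ones. For components over $\Omega$, use Rychkov's universal extension \cite{Ry} and the $\varphi$-transform \cite{FJ}. For components over $\Gamma$, first apply a fixed negative power of $1-\Delta_\Gamma$, and then extend harmonically to $\Omega$. The power is chosen so that the trace is bounded on all the resulting spaces, and the trace inverts the extension. The same works for $\V$. Now \eqref{emb} and \eqref{int} are inherited from the sequence spaces.

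The sequence spaces are solid: decreasing the moduli of the entries decreases the quasi-norm. For (i), partition the indices into sets $J_i$ on which $|\Sigma g_i|$ is the largest of the $l$ moduli, and put $g_i'=\Sigma'1_{J_i}\Sigma g$.

For (ii), let $J=\{|\Sigma v_0|\le|\Sigma u|\}$, $\chi=\Sigma'1_J\Sigma$ and $v=\chi v_0+(I-\chi)u$. Then $v$ is the image under $\Sigma'$ of a sequence with modulus $\min(|\Sigma u|,|\Sigma v_0|)$. The space $\U_c$ corresponds to the closure of $b^{s_c+1}_{\infty,\infty}$ in $b^{s_c}_{\infty,\infty}$, which is also solid.
\end{proof}

By (i) and induction on the number of summands, linear operators that agree on pairwise intersections of these spaces extend to their algebraic sum. This is used without further mention.

\subsection{Linear elliptic systems}
By \cite{J96}, see also \cite[Thm.~7.1]{J}, there is a left parametrix $\tA$ such that, for all $Z\in\Dm_\kappa$ and in both scales,
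\begin{equation}\label{lin}
 \A\colon\U(Z)\to\V(Z),\qquad\tA\colon\V(Z)\to\U(Z),\qquad
 \cR=I-\tA\A\colon\U(Z)\to C^\infty
\end{equation}
are continuous and consistently defined. The positive results use no other property of $\A$.

\section{Product type operators}

\subsection{Basic estimates}
Local coordinates, a partition of unity and a universal extension operator express $B(v,w)$ as a finite sum of terms $S(T_0v\cdot T_1w)$. Here the linear maps
\[
 T_i\colon\U(Z)\to E^{s-d_i}_{p,q}(\Tn),\qquad S\colon E^{s-d'}_{p,q}(\Tn)\to\V(Z)
\]
are bounded for all $Z$; compare the proof of \cite[Thm.~7.5]{J}. We display only one term. Paramultiplication gives $Q(u)=B_1(u,u)+B_2(u,u)$ on $\Dm(Q)$, where
\begin{align}
 B_1(v,w)&=S\sum_k\sum_{i=0,1}\Psi_{k-2}T_iv\cdot\Phi_kT_{1-i}w,\label{B1}\\
 B_2(v,w)&=S\sum_k\rho_k,\qquad
 \rho_k=\sum_{\max(j,l)=k,\ |j-l|\le1}\Phi_jT_0v\cdot\Phi_lT_1w .\label{B2}
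\end{align}
H\"older's inequality and the ball criterion give
\begin{equation}\label{res}
 B_2\colon\U(Z)\times\U(Z')\to\V(Z+Z'-C)\quad\text{if }\tfrac12(Z+Z')\in\Dm(Q).
\end{equation}
For $Z'=C$ the condition says that $Z$ lies in
\[
 \Dm_+=2\Dm(Q)-C=\{s>d'+(\tfrac np-n)_+\}.
\]
Since the orders are integers,
\begin{equation}\label{dich}
 \Dm_+\subset\Dm_\kappa\ \text{ if }\kappa\le d',\qquad
 \Dm_\kappa\subset\Dm_+\ \text{ if }\kappa>d'.
\end{equation}

For $v\in\U_c$ one has $2^{-k\delta_i}\|\Psi_kT_iv\|_\infty\to0$ as $k\to\infty$. Indeed, this holds for smooth $v$, and the quantities are uniformly bounded by the norm of $v$ in $\U(C)$ because $\delta_i>0$. The corona and ball criteria, applied to the tails of the series, therefore give the following.

\begin{lem}\label{tails}
Let $v\in\U_c$. The series for $B_1(v,\cdot)$ converges in the operator norm from $\U(Z)$ to $\V(Z)$ for every $Z$, with any sum-exponent. So do the series for $B_2(v,\cdot)$ and $B_2(\cdot,v)$ if $Z\in\Dm_+$, with $q=\infty$ in the $F$-case. The partial sums map continuously into $C^\infty$.
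\end{lem}

\subsection{Paraproducts for $\sigma\ge0$}
We use frequency envelopes: for each $\varepsilon>0$, a sequence in $\ell_q$ has a positive majorant $(\gamma_k)\in\ell_q$ with $|\log_2(\gamma_{k+1}/\gamma_k)|\le\varepsilon$. We call it \emph{slowly varying}, and take $\varepsilon$ as small as needed.

\begin{lem}\label{step}
Let $\sigma\ge0$, $u\in\U(X)$ and $w\in\U(Z)$. Then $B_1(u,w)$ is a finite sum of elements of spaces $\V(Z+\lambda N)$ with $\lambda\ge\frac12$.
\end{lem}

\begin{proof}
Define $p_1$ by $n/p_1=\delta_0+\sigma=n/p_0-(s_0-d_0)$, so that $p_0<p_1<\infty$. Put $h_j=2^{j(d_0-d_i)}|\Phi_jT_iu|$. For $j\le k$ one has $|\Phi_jT_iu|\le2^{k(d_i-d_0)}h_j$.

In the $F$-case, $F^{s_0}_{p_0,\infty}\subset F^{d_0}_{p_1,1}$ gives $\sum h_j\in L_{p_1}$. H\"older's inequality and the corona criterion then give the claim with $\lambda=1$.

In the Besov case, \eqref{NPP} yields a slowly varying $(\gamma_j)\in\ell_{q_0}$ with
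\[
 \|h_j\|_{p_1/\lambda}\lesssim\gamma_j2^{j(1-\lambda)(\delta_0+\sigma)}\quad\text{for }0<\lambda\le p_1/p_0 .
\]
Choose $j(k)$ with $\gamma_{j(k)}2^{j(k)(\delta_0+\sigma)}\approx2^{k\delta_0}$. The map $k\mapsto j(k)$ takes each value a bounded number of times. Split $\Psi_{k-2}T_iu$ into the terms with $j<j(k)$ and those with $j\ge j(k)$. Use $\lambda=\frac12$ for the first part and $\lambda=p_1/p_0>1$ for the second. Summing geometric series, each part has $L_{p_1/\lambda}$-norm at most a constant times
\[
 2^{k(d_i-d_0)}\gamma_{j(k)}2^{j(k)(1-\lambda)(\delta_0+\sigma)}
 \approx2^{k(\delta_i-\lambda\delta_0)}\gamma_{j(k)}^\lambda .
\]
Here $(\gamma_{j(k)}^\lambda)\in\ell_{q_0/\lambda}$ and $\delta_i+d_{1-i}=d'$. So the corona criterion places the corresponding part of \eqref{B1} in $\V(Z+\lambda N)$.
\end{proof}

\subsection{The resonant term in borderline cases}
Suppose that $\theta_*\le\frac12$ and that $a(H)$, $b(H)$ are not both negative. Then the coordinates can be named $\{\alpha,\beta\}=\{a,b\}$ so that
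\begin{equation}\label{exit}
 \alpha(Z_*)=0<\beta(Z_*),\qquad\alpha(H)<0\le\beta(H).
\end{equation}
To compare the co-domain in \eqref{res} with the target, put
\begin{equation}
 R_\theta=2Z_\theta-C-Y=M-(1-2\theta)H,\qquad R_*=R_{\theta_*}.
\end{equation}

\begin{prop}\label{border}
Assume \eqref{exit} and $\beta(R_*)=0<\alpha(R_*)$. In the Besov case assume $c(R_*)\ge0$. In the $F$-case assume $o>p_*/2$ if $\alpha=b$. If $u\in\U(Z_\theta)$ for all $\theta$ near $\theta_*$, then $B_2(u,u)\in\V(Y)$.
\end{prop}

\begin{proof}
The series $\rho=\sum\rho_k$ converges by \eqref{res}. We must show that $\rho\in E^{t-d'}_{r,o}$.

$1^\circ$. \emph{The Besov case.} Let $Z_\pm$ and $R_\pm$ correspond to $\theta_*\pm\eta$ for a small $\eta>0$, and let $p_\pm$, $q_\pm$ be the exponents of $Z_\pm$. There are slowly varying $(\gamma_k^\pm)\in\ell_{q_\pm/2}$ with $\|\rho_k\|_{p_\pm/2}\le2^{-2ka(Z_\pm)}\gamma_k^\pm$. Write $\min W=\min(a(W),b(W))$. Then \eqref{block} gives, for $j\le k+2$,
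\[
 2^{j(t-d')}\|\Phi_j\rho_k\|_r\lesssim\gamma_k^\pm\,2^{-2(k-j)\min Z_\pm-j\min R_\pm}.
\]
For other $j$ the left side vanishes. For small $\eta$ one has $\min Z_\pm=\pm\eta\alpha(H)$ and $\min R_\pm=\pm2\eta\beta(H)$. The smaller of the two bounds is therefore $\gamma_k2^{-|\Lambda_{jk}|}$, where
\[
 \gamma_k=(\gamma_k^+\gamma_k^-)^{1/2},\qquad
 \Lambda_{jk}=2\eta\bigl(k\alpha(H)+j(\beta(H)-\alpha(H))\bigr)-\tfrac12\log_2\frac{\gamma_k^+}{\gamma_k^-}.
\]
By \eqref{exit} and slow variation, $\Lambda_{jk}$ increases in $j$ and decreases in $k$, with steps bounded away from $0$. For $\lambda=\min(1,r,o)$ the matrix $(2^{-\lambda|\Lambda_{jk}|})$ thus has bounded row and column sums, so it is bounded on $\ell_{o/\lambda}$. Moreover $(\gamma_k)\in\ell_{q_*/2}\subset\ell_o$, since $c(R_*)\ge0$. The claim follows from $\|\Phi_j\rho\|_r^\lambda\le\sum_k\|\Phi_j\rho_k\|_r^\lambda$.

$2^\circ$. \emph{The $F$-case.} Here $a(H)\ne0$. This is clear if $\alpha=a$, and otherwise it follows from $a(R_*)=0<a(M)$. So $u\in\U(Z_*)$ with every sum-exponent, by \eqref{int}. Put $p=p_*/2$.

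If $\alpha=a$, then $s_*=m$ and $p>1$. The sum-exponent $2$ gives $\sum|\rho_k|\in L_p$, and $L_p\subset F^{t-d'}_{r,o}$ because $a(R_*)>0=b(R_*)$.

If $\alpha=b$, then $r<p<1$ and $t-d'=\frac np-n$. We may assume $p<o\le1$. For each $k$ and each cube $I$ as in \eqref{NPP}, with centre $x_I$, let $c_I=\int_I|\rho_k|$. The sum-exponent $p_*$ gives
\[
 \sum_{k,I}c_I^p\lesssim\sum_k2^{k(\frac np-n)p}\|\rho_k\|_p^p<\infty .
\]
Only the $k\ge j-2$ contribute to $\Phi_j\rho$, so
\[
 2^{j(t-d')}|\Phi_j\rho(x)|\lesssim\sum_{k,I}c_I\,2^{jn/p}(1+2^j|x-x_I|)^{-1-n/p}.
\]
Raising this to the power $o$ and summing over $j$ gives
\begin{equation}\label{weak}
 \sum_j\bigl(2^{j(t-d')}|\Phi_j\rho(x)|\bigr)^o\lesssim\sum_{k,I}c_I^o\,|x-x_I|^{-no/p}.
\end{equation}
A lemma of Stein, Taibleson and Weiss \cite{STW} states for $0<\lambda<1$ that $\sum e_ig_i\in L_{\lambda,\infty}$ whenever $(e_i)\in\ell_\lambda$ and $(g_i)$ is bounded in $L_{\lambda,\infty}$. With $\lambda=p/o$, it places \eqref{weak} in $L_{p/o,\infty}(\Tn)\subset L_{r/o}(\Tn)$.
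\end{proof}

\section{The parametrix construction}

\subsection{An abstract lemma}
Consider a family of spaces $\U(Z)$. Call an operator \emph{smoothing} if it is bounded from each member into every member. Call $K$ \emph{approximable} if there is a sequence of smoothing operators $K_\nu$ with $\|K-K_\nu\|\to0$ on each member.

\begin{lem}\label{neumann}
If $K$ is approximable, there is an operator $P$, bounded on every member, such that $I-P(I-K)$ is smoothing. Hence, if $w$ lies in some member, it lies in every member that contains $(I-K)w$.
\end{lem}

\begin{proof}
Fix a member $\U_0$ and $G=K-K_\nu$ with norm at most $\frac12$ on $\U_0$. Given another member $\U_1$, choose $G_1=K-K_{\nu'}$ with norm at most $\frac12$ on $\U_1$. Then $F=G-G_1$ is smoothing. Sorting the terms of $(G_1+F)^l$ by their first and last factor $F$ gives
\[
 G^l=G_1^l+\sum_{i+j=l-1}G_1^iFG_1^j+\sum_{i+j+k=l-2}G_1^iFG^jFG_1^k .
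\]
In the last sum $G^j$ can be estimated on $\U_0$. So the norm of $G^l$ on $\U_1$ is at most $2^{-l}$ times a polynomial in $l$. Thus $P=\sum_{l\ge0}G^l$ converges on every member, and $P(I-K)=I-PK_\nu$.
\end{proof}

\subsection{The parametrix formula}
In this subsection $X$ and $Y$ may refer to different scales.

\begin{thm}\label{parthm}
Let $u\in\U(X)\cap\U_c$ solve \eqref{pb} with $f\in\V(Y)$. Then \eqref{par} holds with linear operators $P_u$ and $\cR_u$ that map $\U(Z)$ continuously into $\U(Z)$ and $C^\infty$, respectively, for all $Z\in\Dm_\kappa$ and all sum-exponents.
\end{thm}

\begin{proof}
By Lemma~\ref{tails}, $K=-\tA B_1(u,\cdot)$ is approximable on these spaces. Let $P_u$ be the operator from Lemma~\ref{neumann}. The equation shows that $B_2(u,u)\in\V(X)+\V(Y)$, so $\tA$ can be applied to each term of \eqref{pb}. This gives
\[
 (I-K)u=\tA(f-B_2(u,u))+\cR u .
\]
Now apply $P_u$, and put $\cR_u=P_u\cR+I-P_u(I-K)$.
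\end{proof}

\begin{prop}\label{split}
In Theorem~\ref{parthm} one can write $u=v+w$, where $v\in\U(X)\cap\U(Y)\cap\U_c$ and
\begin{equation}\label{double}
 Z\in\Dm(Q)\ \text{ and }\ v\in\U(Z)\quad\Longrightarrow\quad w\in\U(2Z-C).
\end{equation}
\end{prop}

\begin{proof}
Let $v_0=P_u\tA f+\cR_uu\in\U(Y)$. We distinguish the two cases in \eqref{dich}.

Suppose $\kappa\le d'$. Take $v$ and $\chi$ from Lemma~\ref{lattice}(ii), and put $\Lambda=-\chi P_u\tA$. Then $w=u-v=\Lambda B_2(u,u)$, so $w\in\U(2X-C)$ by \eqref{res}. By bilinearity,
\[
 (I-K')w=\Lambda B_2(v,v),\qquad K'g=\Lambda\bigl(B_2(u,g)+B_2(g,v)\bigr).
\]
Since both $u$ and $v$ lie in $\U_c$, Lemma~\ref{tails} shows that $K'$ is approximable on the spaces in $\Dm_+$. This domain contains $2X-C$ and $2Z-C$. So \eqref{double} follows from \eqref{res} and Lemma~\ref{neumann}.

Suppose $\kappa>d'$. We show that $u\in\U(Y)$, so that $w=0$ will do. The operator $K''=-P_u\tA B_2(u,\cdot)$ is approximable on the spaces in $\Dm_\kappa$, with $q=\infty$ in the $F$-case, and $(I-K'')u=v_0$. This settles the Besov case. In the $F$-case it gives $u\in\U(t,r,\infty)$. By \eqref{int}, $u\in\U(C+\lambda(Y-C))$ for $0<\lambda<1$, and this point is in $\Dm(Q)$ for $\lambda$ near $\frac12$. Hence $B_2(u,u)\in\V(C+2\lambda(Y-C))$ for values $2\lambda$ on both sides of $1$. Then \eqref{int} gives $B_2(u,u)\in\V(Y)$, and \eqref{par} gives $u\in\U(Y)$.
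\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Take $Z=Y$ in \eqref{double}. Then $w\in\U(2Y-C)\cap\U(C)\subset\U(Y)$ by \eqref{int}.
\end{proof}

\section{Semi-linear elliptic systems: sufficiency}

Assume the conditions of Theorem~\ref{main}, and let $u\in\U(X)$ solve \eqref{pb} with $f\in\V(Y)$. Note that (A) implies
\begin{equation}\label{slope}
 b(H)\le0\quad\text{and}\quad\sigma a(H)+\delta_0b(H)\le0\qquad\text{if }\sigma>0 .
\end{equation}

If $X\succeq Y$, then (IR) is just the embedding \eqref{emb}, except in the $F$-case with $t=s_0$ and $o<q_0$. In that case either $r<p_0$, and all small $\tau>0$ satisfy $\tau M\succeq\tau N\succeq H$; or $r=p_0$, and then $\theta_*=1$ and $\sigma\le0$, since (E1) is excluded. So we may assume that $a(H)$, $b(H)$ are not both negative, and that any $\tau$ needed in (A) or (B) is positive.

\begin{lem}\label{resonant}
Suppose that $\theta_*<\frac12$, or that $\theta_*=\frac12$ and $\sigma\le0$. If $u\in\U(Z_\theta)$ for $0\le\theta<2\theta_*$, then $B_2(u,u)\in\V(Y')$ for some $Y'$ with $\V(X)\cap\V(Y')\subset\V(Y)$.
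\end{lem}

\begin{proof}
Suppose first that $\theta_*<\frac12$ and that (B) holds with $\tau<(1-2\theta_*)^{-1}$. Choose $\theta\in[0,\theta_*[$ with $\tau<(1-2\theta)^{-1}$, and put $Y'=2Z_\theta-C$. Then $B_2(u,u)\in\V(Y')$ by \eqref{res}. The number $\lambda=\tau/(1+2\theta\tau)$ lies in $]0,1[$, and
\[
 X+\lambda(Y'-X)-Y=\frac{\tau M-H}{1+2\theta\tau}\succeq0 .
\]
So \eqref{int} and \eqref{emb} give the inclusion. In the $F$-case the sum-exponent matters only if $a(H)=\tau a(M)$. Then $a(Y')>a(X)$, so \eqref{int} provides every sum-exponent.

In the remaining cases $R_*\succeq0$, and we show that $Y'=Y$ works. We use the notation \eqref{exit}. If $\beta(R_*)>0$, then $a(R_\theta)$ and $b(R_\theta)$ are positive for $\theta$ slightly below $\theta_*$, so \eqref{res} suffices. If $\beta(R_*)=0<\alpha(R_*)$, then Proposition~\ref{border} applies. For $\alpha=b$ in the $F$-case, note that $a(R_*)=0$ means $t=2s_*-s_c$ and forces $\theta_*<\frac12$; so $o>p_*/2$ because (E2) is excluded.

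It remains to rule out $a(R_*)=b(R_*)=0$. This would give $\theta_*<\frac12$ and $a(H)>0$, hence $\alpha=b$ and $\sigma>0$. But then
\[
 (1-2\theta_*)\bigl(\sigma a(H)+\delta_0b(H)\bigr)=\sigma(s_0-d_0)>0,
\]
contrary to \eqref{slope}.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem~\ref{main}]
$1^\circ$. Suppose that one of the first two alternatives in (A) holds. Then $u\in\U_c$ and $M\succeq0$. Write $u=v+w$ as in Proposition~\ref{split}. By \eqref{int}, $v\in\U(Z_\theta)$ for $0\le\theta\le1$. If also $\theta<2\theta_*$, then
\[
 w\in\U(2Z_{\theta/2}-C)=\U(Z_\theta+M)\subset\U(Z_\theta),
\]
with every sum-exponent in the $F$-case. For $\theta_*>\frac12$ we take $\theta=1$ and are done. Otherwise Lemma~\ref{resonant} applies. Since also $B_2(u,u)\in\V(X+M)\subset\V(X)$, it gives $B_2(u,u)\in\V(Y)$. Now $u\in\U(Y)$ by \eqref{par}.

$2^\circ$. Suppose that $\sigma\ge0$ and $\tau N\succeq H$ with $\tau>0$. Assume that $u\in\U(Z_\theta)$ for some $\theta<1$, and that
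\begin{equation}\label{hyp}
 B_2(u,u)\in\V(Z_\theta+N)\quad\text{or}\quad B_2(u,u)\in\V(Y'),
\end{equation}
with $Y'$ as in Lemma~\ref{resonant}. We claim that $u\in\U(Z_{\theta+\varepsilon})$ for $0<\varepsilon\le\min(1-\theta,\frac1{4\tau})$, where $Z_1$ is $Y$ with its own sum-exponent.

The element $\A u=f-B_1(u,u)-B_2(u,u)$ lies in $\V(X)\cap\V(Z_\theta)$. By Lemmas~\ref{step} and \ref{lattice}(i), it is a finite sum of elements of the spaces
\[
 \V(X)\cap\V(Y)\qquad\text{and}\qquad\V(Z_\theta)\cap\V(Z_\theta+\lambda N),\quad\lambda\ge\tfrac12 .
\]
The first space lies in $\V(Z_{\theta+\varepsilon})$. The others lie in $\V(Z_\theta+\varepsilon\tau N)$, with every sum-exponent in the $F$-case, and hence also in $\V(Z_{\theta+\varepsilon})$. Since $Z_{\theta+\varepsilon}\in\Dm_\kappa$, the claim follows from \eqref{lin}.

For $\theta<2\theta_*$ the first alternative in \eqref{hyp} holds, because \eqref{res} for the pair $X$, $Z_\theta$ gives $B_2(u,u)\in\V(Z_\theta+M)$. So finitely many steps give $u\in\U(Z_\theta)$ for all $\theta\le\min(1,2\theta_*)$. If $\theta_*<\frac12$, Lemma~\ref{resonant} then provides the second alternative, and finitely many further steps reach $\theta=1$.
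\end{proof}

\section{Examples: necessity}

After a translation and a dilation, we may assume that $\Omega\supset[-\pi,\pi]^n$. The linear parts below are differential operators without boundary conditions, so they are of class $\kappa$ for every $\kappa$.

\subsection{Homogeneous solutions}
Suppose that (A) fails, so that $\sigma\ge0$. If $\sigma=0$, we are in the Besov scale with $q_0=\infty$, and either $b(H)>0$, or $b(H)=0$ and $o<\infty$. We treat this case with $\varepsilon=0$. At the same time we treat the case $\sigma>0$, $b(H)>0$, with $(\sigma-b(H))_+<\varepsilon<\sigma$.

Put $z=x/|x|^2$. Let $u_1$ and $u_2$ be the vectors of all monomials in $z$ of degree $\delta_0$ and $\delta_1$, respectively, and let $u_3=|x|^{-\delta_1-\varepsilon}$. Each $\partial_iz_j$ is a quadratic form in $z$, and $\partial_iu_3$ is a multiple of $z_iu_3$. Hence there are constant bilinear maps $\mathfrak b_i$ with
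\begin{equation}\label{homog}
 \nabla^{\delta_1}u_1=\mathfrak b_1(u_1,u_2),\qquad
 \nabla^{\delta_0}u_2=\mathfrak b_2(u_1,u_2),\qquad
 \nabla^{\delta_0}u_3=\mathfrak b_3(u_1,u_3).
\end{equation}
All terms are homogeneous of degree greater than $-n$, since $\delta_0+\delta_1+2\sigma=n-2b(X)<n$. So \eqref{homog} holds across the origin, with ordinary products of functions in dual Lebesgue spaces.

Give the unknowns the weights $-d_0$, $-d_1$, $-d_1$, and every equation the weight $-d_2$. Then \eqref{homog} is an injectively elliptic problem of order $d$ and type $(d_0,d_1,d_2)$ with zero data. By \cite[Prop.~2.8]{J}, $u$ lies in the Besov space $\U(Z)$ if and only if $s-\frac np\le s_c-\varepsilon$, with $q=\infty$ in case of equality. Thus $u\in\U(X)\setminus\U(Y)$. For $\sigma>0$ the inequalities are strict, so this also covers the $F$-scale.

\subsection{Products of low and high frequencies}
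All remaining cases use the system
\begin{equation}\label{tri}
 u_1=f_1,\qquad u_2=f_2,\qquad u_3-u_1u_2=0,
\end{equation}
with weights $(\mu_1,\mu_2,\mu_3)=(-d_0,-d_1,-d')$ and $\mu_i'=-d-\mu_i$. It is elliptic of order $d$ and of type $(d_0,d_1,d_2)$. We use periodic functions, whose regularity on $\Omega$ is the same as on $\Tn$. The \emph{$Z$-norm} of an $i$-th component is its quasi-norm in $E^{s+\mu_i}_{p,q}$. We need $u_1$, $u_2$ with finite $X$- and $Y$-norms, such that $u_1u_2$ has finite $X$-norm and infinite $Y$-norm.

We take $u_i=\sum_\nu u_i^\nu$. The $u_i^\nu$ are trigonometric polynomials with spectra in $|\xi|\ge2^{j_\nu-1}$ and with bounded $X$- and $Y$-norms. Each $j=j_\nu$ is chosen very large after the earlier terms have been fixed. For $\nu'<\nu$, the products $u_1^{\nu'}u_2^\nu$ and $u_1^\nu u_2^{\nu'}$ have $X$- and $Y$-norms at most $C_{\nu'}2^{-j_\nu}$. Indeed, smooth functions are multipliers, and $\mu_3\le\mu_i-1$ for $i=1,2$. So the mixed products can be made summable in both norms. The product is continuous on the spaces in the open set $\Dm(Q)$, so it remains only to study
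\[
 \rho=\sum_\nu u_1^\nu u_2^\nu .
\]

Let $\varphi\in C_0^\infty$ be even and non-negative, equal to $1$ for $|\xi|\le\frac18$ and to $0$ for $|\xi|\ge\frac14$. Put $K_h(x)=2^{-hn/2}\sum_{\xi\in\mathbb Z^n}\varphi(2^{-h}\xi)e^{ix\cdot\xi}$. By Poisson summation, $|K_h(x)|\lesssim2^{hn/2}(1+2^h|x|)^{-J}$ for every $J$. Also $K_h(x)\gtrsim2^{hn/2}$ for $|x|\le2^{-h}$. Hence $\|K_h\|_p\approx2^{h(n/2-n/p)}$. For $k=j+l$ with $l\ge0$, define
\[
 g^a_{j,l}(x)=K_j(x)e^{i2^kx_1},\qquad g^b_{j,l}(x)=K_l(2^jx)e^{i2^kx_1}.
\]
Both have spectrum where $|\xi|\approx2^k$. So for $\{\alpha,\beta\}=\{a,b\}$,
\begin{equation}\label{packet}
 \|g^\alpha_{j,l}\|_{E^{s-m}_{p,q}}\approx2^{l\alpha(Z)+j\beta(Z)}.
\end{equation}

Now let $\sigma>0$ and $b(H)\le0$, and put $\tau=-b(H)/\sigma$. If (A) fails, one of the following holds:
\begin{itemize}
\item[(i)] $a(H)>\tau\delta_0$;
\item[(ii)] $E=B$, $\tau=0$ and $o<q_0$;
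\item[(iii)] $E=B$, $\tau>0$, $a(H)=\tau\delta_0$ and $1/o>(1+\tau)/q_0$.
\end{itemize}
Let $u_1^\nu$ be the positive multiple of $g^a_{j,0}$ with $X$-norm $\lambda_\nu'$. Its $Y$-norm is $\approx\lambda_\nu'2^{jb(H)}$, and its maximum modulus is $\approx\lambda_\nu'2^{j(\delta_0+\sigma)}$. Let $u_2^\nu$ be the positive multiple of $g^a_{j,l}$ for which $u_1^\nu u_2^\nu$ has $X$-norm $\lambda_\nu$. This product is a multiple of $K_j^2e^{i(2^j+2^k)x_1}$, so its spectrum lies where $|\xi|\approx2^k$. Put
\[
 \Theta=2^{la(H)+jb(H)},\qquad G=\lambda_\nu'2^{j\sigma-l\delta_0}.
\]
Then the product has $Y$-norm $\approx\lambda_\nu\Theta$, whereas $u_2^\nu$ has $X$-norm $\approx\lambda_\nu/G$ and $Y$-norm $\approx\lambda_\nu\Theta/G$.

In case (i), take $\lambda_\nu=\lambda_\nu'=2^{-\nu}$, and choose $l$ with $\Theta\approx4^\nu$. Then $l=j\tau\sigma/a(H)+O(\nu)$, so $G\ge8^\nu$ for large $j$.

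In case (ii), take $l=0$, $\lambda_\nu'=2^{-\nu}$ and $\lambda_\nu=\nu^{-1/o}$. Then $\Theta=1$, and $G\ge2^\nu$ for large $j$.

In case (iii), choose $\gamma$ with $1/q_0<\gamma<1/(o(1+\tau))$, and take $\lambda_\nu=\lambda_\nu'=\nu^{-\gamma}$. For large $j$ there is $l\ge0$ with $\lambda_\nu\Theta\approx\nu^{-1/o}$. Then $G=\lambda_\nu'\Theta^{-1/\tau}$ is comparable to a positive power of $\nu$.

In each case $u_1$ and $u_2$ have finite $X$- and $Y$-norms, and $\rho$ has finite $X$-norm. The terms of $\rho$ have separated spectra, so its $Y$-norm is infinite.

The same blocks settle (E1). Take $\lambda_\nu'=2^{-\nu}$ and $\lambda_\nu=2^{-\nu}J^{-1/q_0}$, and let $u_2^\nu$ be the sum of the above multiples of $g^a_{j,l}$ for $l=10,20,\dots,10J$. The $J$ products have separated spectra, and their weighted moduli are comparable multiples of $K_j^2$. So $u_1^\nu u_2^\nu$ has $X$-norm $\approx2^{-\nu}$ and $Y$-norm $\approx2^{-\nu}J^{1/o-1/q_0}$. Choose $J$ so that the latter exceeds $\nu$. Then choose $j$ so large that both norms of $u_2^\nu$ are below $2^{-\nu}$.

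\subsection{Resonant products}
It remains to consider pairs for which (A) holds, while (B) fails or (E2) occurs. Then $\theta_*<\frac12$ and \eqref{exit} applies. In case (E2) one has $a(R_*)=0$ and $a(H)>0$, so $\alpha=b$.

If (B) fails, then $R_*\not\succeq0$. However, $\alpha(R_*)>0$. This is clear if $\alpha(M)\ge0$. Otherwise $\alpha=b$ and $\sigma>0$. The $\tau$ in (A) then satisfies $\tau M\succeq H$, so $\tau>(1-2\theta_*)^{-1}$, and $b(H)\le-\tau\sigma$ gives $b(R_*)>0$. Thus, besides (E2), two cases are left:
\begin{itemize}
\item[(iv)] $\beta(R_*)<0$;
\item[(v)] $E=B$, $\beta(R_*)=0$ and $2/q_*<1/o$.
\end{itemize}
If $\alpha=a$, then $\sigma\le0$. For otherwise $b(H)\ge0$ would force $\tau=0$ in (A), and (B) would hold. If $\alpha=b$, then $a(H)>0$, because $a(R_*)\le0<a(M)$.

Given $0<\lambda_\nu'\le\lambda_\nu\le1$, choose $l\ge0$ with $2^{l\alpha(H)+j\beta(H)}\approx\lambda_\nu'/\lambda_\nu$. For $\alpha=b$, note that $l\to\infty$ as $j\to\infty$. Put
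\[
 A_\nu=\lambda_\nu2^{-l\alpha(X)-j\beta(X)},\qquad
 u_1^\nu=A_\nu2^{k(d_0-m)}g^\alpha_{j,l},\qquad
 u_2^\nu=A_\nu2^{k(d_1-m)}\overline{g^\alpha_{j,l}} .
\]
By \eqref{packet} both factors have $X$-norm $\approx\lambda_\nu$ and $Y$-norm $\approx\lambda_\nu'$. Their product is $A_\nu^2|g^\alpha_{j,l}|^2$.

$1^\circ$. \emph{The $X$-norm of $\rho$ is finite.} For $\alpha=a$, the choices of $\lambda_\nu$ below and the ball criterion give $\rho$ a finite $(X+M)$-norm, and $M\succeq0$.

For $\alpha=b$, the $\nu$-th term has mean value $O(2^{-2ja(X)})$. Its other dyadic blocks are at the levels $j+h$ with $0\le h\le l$. By \eqref{block}, applied to $K_l^2$, their $L_{p_0}$-norms are $O(A_\nu^22^{h(n-n/p_0)})$. So their $X$-norms are at most a constant times
\[
 2^{-j(s_0-s_c)-2(l-h)b(X)+h\sigma}\le2^{-j(s_0-s_c)+l\sigma_+}\le C_\nu2^{-j(s_0-d_0)}.
\]
The last step uses $l|b(H)|\le ja(H)+C_\nu$ and \eqref{slope}. There are $O(j)$ blocks, so the $\nu$-th term has $X$-norm below $2^{-\nu}$ for large $j$.

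$2^\circ$. \emph{A lower bound.} The Fourier coefficients of $K_l^2$ are even and non-negative, and they are $\gtrsim1$ for $|\xi|\le2^{l-4}$. Hence
\begin{equation}\label{pos}
 \Phi_h(K_l^2)(x)\gtrsim2^{hn}\quad\text{for }|x|\le2^{-h},\ 1\le h\le l-5 .
\end{equation}
For $\alpha=a$ this gives $\Phi_{j-5}\rho(x)\gtrsim A_\nu^22^{jn}$ for $|x|\le2^{-j}$, since the other terms of $\rho$ contribute non-negatively there. For $\alpha=b$, the other terms have no frequencies at the levels in question, so
\begin{equation}\label{comb}
 \Phi_{j+h}\rho(x)=A_\nu^2\,\Phi_h(K_l^2)(2^jx)\quad\text{for }1\le h\le l .
\end{equation}
Taking $i=j-5$ in the first case and $i=j+1$ in the second, we find
\begin{equation}\label{low}
 2^{i(t-d')}\|\Phi_i\rho\|_r\gtrsim A_\nu^22^{j\beta(Y+C)}
 \approx\bigl(\lambda_\nu^{1-\theta_*}(\lambda_\nu')^{\theta_*}\bigr)^2\,2^{-j\beta(R_*)} .
\end{equation}
The last relation uses $\alpha(Z_*)=0$.

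$3^\circ$. \emph{Cases \textup{(iv)} and \textup{(v)}.} In (iv), take $\lambda_\nu=\lambda_\nu'=2^{-\nu}$. Then \eqref{low} is unbounded if the $j_\nu$ grow fast enough. In (v) one has $o<q_0$. Take $\lambda_\nu=\nu^{-(1+\varepsilon)/q_0}$ and $\lambda_\nu'=\nu^{-(1+\varepsilon)/o}$. The right side of \eqref{low} is then $\nu^{-2(1+\varepsilon)/q_*}$, which is not in $\ell_o$ for small $\varepsilon>0$.

$4^\circ$. \emph{Case \textup{(E2)}.} Here $r<p_0$. Put $p=p_*/2$, so that $t-d'=\frac np-n$. For $\nu\ge3$ take
\[
 \omega_\nu=(\nu\log^2\nu)^{-1},\qquad\lambda_\nu=\omega_\nu^{1/p_0},\qquad\lambda_\nu'=\omega_\nu^{1/r}.
\]
We first check that $u_1$ and $u_2$ have finite norms. The function $h_\nu=2^{k(s_0+\mu_i)}|u_i^\nu|$ has $\int h_\nu^{p_0}\approx\omega_\nu$, and it tends to $0$ in measure as $j_\nu\to\infty$. Let $F_\nu$ be the pointwise $\ell_{q_0}$-norm of $(h_3,\dots,h_\nu)$. On the set where $h_\nu>\sup F_{\nu-1}$ one has $F_\nu\lesssim h_\nu$, and on its complement dominated convergence applies. So for large $j_\nu$,
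\[
 \int F_\nu^{p_0}\le\int F_{\nu-1}^{p_0}+O(\omega_\nu)+2^{-\nu}.
\]
Since $\sum\omega_\nu<\infty$, the $X$-norms are finite. The same argument works for $Y$.

Let $\zeta_\nu(x)=\omega_\nu|x|^{-n}$ for $\omega_\nu^{1/n}\le|x|\le\frac12$, and $\zeta_\nu=0$ elsewhere on $\Tn$. The right side of \eqref{low} is now $\omega_\nu^{1/p}$. For large $j_\nu$, \eqref{pos} and \eqref{comb} therefore give
\begin{equation}\label{div}
 \sum_i\bigl(2^{i(t-d')}|\Phi_i\rho(x)|\bigr)^p\gtrsim\sum_\nu\zeta_\nu(2^{j_\nu}x).
\end{equation}
The terms on the right take values in $[0,1]$. Their means are $\approx\omega_\nu\log(1/\omega_\nu)$ for large $\nu$, so the sum of the means diverges. By the Riemann--Lebesgue lemma, the $j_\nu$ can be chosen so that the covariances of distinct terms are absolutely summable. The variance of each partial sum is then at most its mean plus a constant. Chebyshev's inequality shows that the right side of \eqref{div} diverges almost everywhere. Since $o\le p$, it follows that $\rho\notin F^{t-d'}_{r,o}$.

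This completes the proof of Theorem~\ref{main}.\qed

\section{Final remarks}

\subsection{The example in the introduction}
The system \eqref{tri} is an order-reduced form of ordinary elliptic problems. For instance, let $d=2$, $\kappa=1$ and $(d_0,d_1,d_2)=(1,1,0)$. With $u_1$, $u_2$ as in Section~6.3, put $U_i=\nabla\Delta^{-1}u_i$ on $\Tn$, and solve
\[
 \Delta U_3=\operatorname{div}U_1\cdot\operatorname{div}U_2\ \text{ in }\Omega,\qquad U_3=0\ \text{ on }\Gamma .
\]
Then $(U_1,U_2,U_3)$ solves a Dirichlet problem of the form \eqref{grad} and violates (IR).

For $n=2$, $X=(\frac76,2,2)$ and $Y=(t,\infty,\infty)$ one has $m=1$, $s_c=0$ and $\sigma=-\frac16$. If $t\ge\frac56$, then $\theta_*\ge\frac12$. Otherwise $\theta_*=1/(7-6t)$, and (B) reduces to $(t-\frac12)(t-\frac23)\ge0$. This proves \eqref{gap}.

\subsection{Scope}
The necessity in Theorem~\ref{main} refers to the class of problems in \cite[Thm.~7.6]{J}, which includes overdetermined systems such as \eqref{homog}. A particular equation may have a larger range because of signs or cancellations. We have not treated a priori spaces on the boundary of $\Dm(Q)$, nor the exact range when one of the two spaces is a Besov space and the other a Lizorkin--Triebel space.

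\end{document}
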